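\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\def\Re{\operatorname{Re}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Large $K$-types and restriction to a parabolic subgroup]
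{Large $K$-types and the restriction of unitary representations of Spin(N,1) to a parabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Oshima and Yu decomposed every irreducible unitary representation of $\Spin(N,1)$, $N>2$, under a parabolic subgroup, and confirmed Duflo's conjecture for this pair. We give a short proof of both results. The constituents of the restriction are read off from the large $K$-types by deleting the first entry of the highest weight, because vectors in these $K$-types converge to plane waves after dilation. The assertions on the moment map come from one partial fraction expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A branching law describes how an irreducible unitary representation $\pi$ of a Lie group $G$ decomposes under a closed subgroup $H$. The most tractable restrictions are those which are \emph{admissible} in Kobayashi's sense, that is, direct sums of irreducibles with finite multiplicities. When $\pi$ comes from a coadjoint orbit $\cO$, one expects the projection $q\colon\cO\to\mf h^*$, called the moment map, to govern the decomposition. Duflo gave this expectation the following form (see \cite[\S1]{LOY}).

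\begin{conjecture}\label{C:Duflo}
Suppose that $H\subset G$ are almost algebraic and that $\pi$ is a discrete series with orbit $\cO$. Admissibility of $\pi|_H$ is equivalent to weak properness of $q$. When it holds, the constituents belong to strongly regular orbits $\cO'\subset q(\cO)$, and their multiplicities can be computed from the reduced spaces $q^{-1}(\cO')/H$.
\end{conjecture}

A linear form is \emph{regular} if its stabilizer has minimal dimension. It is \emph{strongly regular} if, among regular forms, the reductive part of its stabilizer has maximal dimension. The map $q$ is \emph{weakly proper} if compact sets of strongly regular points of $q(\cO)$ have compact preimages.

Let $G=\Spin(m+1,1)$ with $m\geq2$, let $K=\Spin(m+1)$, and let $P=MAN$ be a minimal parabolic subgroup. Extending low-dimensional results of Martin and Fabec, Liu, Oshima and Yu found $\pi|_P$ for every $\pi$ \cite[\S\S3.4--3.5]{LOY}. They also proved the assertions of Conjecture~\ref{C:Duflo} for all tempered $\pi$ with regular orbit \cite[\S6.1]{LOY}. We reprove these results, for both parities of $m$, as Theorems~\ref{T:branching} and~\ref{T:Duflo}. Their supplementary description of $q(\cO)$ for arbitrary orbits, and their variant of the conjecture for singular orbits, are not needed and are not discussed.

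The infinite-dimensional irreducible unitary representations $I_{P,\tau}$ of $P$ are indexed by the highest weights $\tau=(b_1,\dots,b_r)$ of $M'=\Spin(m-1)$. Our main step is the identity
\begin{equation}\label{Eq:main}
[\pi|_P:I_{P,\tau}]=\bigl[\pi|_K:(k,b_1,\dots,b_{r-1},(-1)^mb_r)\bigr]\qquad(k\gg0).
\end{equation}
To prove it, we pull the inner product of $\pi$ back to a principal series. Invariance under $P$ alone shows that this form is a Fourier multiplier on $N$, determined by a single matrix $B$. Only the kernel of $B$ matters, and the limit $(1-\ii x/l)^l\to e^{-\ii x}$ relates this kernel to the $K$-types. The argument is the same for all $\pi$.

The proof in \cite{LOY} uses du Cloux's theory of smooth representations of semi-algebraic groups. To tell the two discrete series apart, it also uses the Fourier transform of the Knapp--Stein operator, estimates of Bessel functions, the Fourier transform of a lowest $K$-type vector, and the translation principle. None of these is needed here. The results we quote about $G$, Facts~\ref{F:general} and~\ref{F:classification}, are classical and are used in \cite{LOY} as well. On the geometric side, we fix a point of $\mf p^*$ and solve for its fiber. This replaces the separate parametrizations of $P$-orbits in elliptic, non-elliptic and non-semisimple orbits.

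Several of the ideas are borrowed. The Fourier transform of the non-compact picture, and the passage from it to induced representations of $P$, are taken from \cite{LOY}, where the method is traced to Kobayashi and Mano. Identity \eqref{Eq:main} itself appears in \cite[Appendix C]{LOY}, in answer to a question of Vogan, as a consequence of the branching laws. Our contribution is a direct proof of it, which reverses the order of deduction. The limit we use is a form of the contraction of rotation groups to motion groups \cite{IW,DR}. A general relation between Whittaker vectors and the growth of a module is due to Matumoto \cite{Mat}, and Whittaker modules of $\Spin(m+1,1)$ were studied by Taniguchi \cite{Tan}. The smooth theory has since been developed much further in \cite{WZ,CWYZ}; we make no use of it. Finally, our partial fraction argument adapts the classical proof of Cauchy's interlacing theorem and its converse (cf.\ \cite{FP}), and Pfaffians already serve to separate orbits in \cite{LOY}.

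Section~\ref{S:prelim} fixes notation and Section~\ref{S:res} proves the branching laws. The moment map is treated in Section~\ref{S:moment}, and the two answers are compared in Section~\ref{S:Duflo}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and conventions}

{\it Groups.} Put $n=\lfloor m/2\rfloor+1$ and $r=\lfloor(m-1)/2\rfloor$. The group $G$ is the connected double cover of $\SO_e(m+1,1)$ and has center $\{\pm1\}$. It acts on $\bbR^{m+2}$, preserving the bilinear form $\langle\cdot,\cdot\rangle$ with matrix $\diag\{I_{m+1},-1\}$ in the basis $e_1,\dots,e_{m+2}$. We regard $\bbR^j$ as the span of $e_1,\dots,e_j$. Let $K\supset M\supset M'$ be the spin groups of $\bbR^{m+1}\supset\bbR^m\supset\bbR^{m-1}$. Their ranks are $r+1$, $n-1$ and $r$.

Identify $\mf g$ with $\bigwedge^2\bbR^{m+2}$ by $(v\wedge v')v''=\langle v',v''\rangle v-\langle v,v''\rangle v'$. Put
\[
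v_\pm=e_{m+2}\pm e_{m+1},\quad H_0=e_{m+2}\wedge e_{m+1},\quad
\mf n=v_+\wedge\bbR^m,\quad\bar{\mf n}=v_-\wedge\bbR^m .
\]
The groups $A$ and $N$ consist of the elements $d_t=\exp((\log t)H_0)$, $t>0$, and $n_x=\exp(v_+\wedge x)$, $x\in\bbR^m$. Thus $d_tn_xd_t^{-1}=n_{tx}$, and $P=MAN$ is the stabilizer of $\bbR v_+$.

\medskip
{\it Weights.} Let $h_i=e_{2i-1}\wedge e_{2i}$. A vector has weight $(c_1,c_2,\dots)$ if each $h_i$ acts on it by $\ii c_i$. We denote irreducible representations of compact spin groups by their highest weights. The \emph{parity} of a representation is $\bbZ$ or $\frac12+\bbZ$, according as $-1$ acts by $1$ or $-1$. For $\Spin(1)$ the weight is empty and the parity is the only datum. Write $\lambda\succ\mu$ if the parities agree and
\[
|\lambda_1|\geq|\mu_1|\geq|\lambda_2|\geq|\mu_2|\geq\cdots .
\]
By the classical branching rule \cite[\S8.1]{GW}, the restriction of $\lambda$ from $\Spin(j)$ to $\Spin(j-1)$ is the sum of all $\mu$ with $\lambda\succ\mu$, each taken once.

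\medskip
{\it Representations of $P$.} We identify $\xi\in\bbR^m$ with the character $n_x\mapsto e^{\ii\langle\xi,x\rangle}$ of $N$. The group $MA$ is transitive on $\bbR^m-\{0\}$ and preserves the measure $|\xi|^{-m}d\xi$. The stabilizer of $\xi_0=e_m$ is $M'$. For a unitary representation $\tau$ of $M'$, let
\[
I_{P,\tau}=\Ind_{M'N}^P(\tau\otimes e^{\ii\xi_0})
\]
be the unitarily induced representation. By Mackey theory, the $I_{P,\tau}$ with $\tau$ irreducible are irreducible and pairwise inequivalent.

\medskip
{\it Principal series.} Let $(\sigma,V_\sigma)$ be an irreducible unitary representation of $M$ and let $\nu\in\bbC$. The group $G$ acts by left translation on the Fr\'echet space
\[
I(\sigma,\nu)=\{f\in C^\infty(G,V_\sigma):f(gm_0d_t\bar n)=t^{\frac m2-\nu}\sigma(m_0)^{-1}f(g)\},
\]
where $m_0\in M$ and $\bar n\in\bar N$. Restriction to $K$ identifies it with a space $I(\sigma)$ independent of $\nu$. Its $K$-types are the $\lambda\succ\sigma$, each with multiplicity one.

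\begin{fact}\label{F:general}
Let $(\pi,\cH)$ be a non-trivial irreducible unitary representation of $G$.
\begin{enumerate}
\item For some $\sigma$ and $\nu$ there is a continuous $G$-map $T\colon I(\sigma,\nu)\to\cH$ with dense image.
\item No nonzero vector of $\cH$ is fixed by $N$.
\end{enumerate}
\end{fact}

Part (1) is the dual form of Casselman's subrepresentation theorem together with the Casselman--Wallach theorem \cite[\S3.8, \S11.6]{Wal}. Part (2) follows from the Howe--Moore theorem \cite{HM}.

\subsection{The non-compact picture}

For $f\in I(\sigma,\nu)$ put $f_N(x)=f(n_x)$. Let $s_x\in K$ be the continuous lift, with $s_0=1$, of the rotation
\[
\frac1{1+|x|^2}\begin{pmatrix}(1+|x|^2)I_m-2xx^t&-2x\\2x^t&1-|x|^2\end{pmatrix}\in\SO(m+1).
\]
Matrix multiplication gives $n_x\in s_xd_{1+|x|^2}^{-1}\bar N$, so that
\begin{equation}\label{Eq:KN}
f_N(x)=(1+|x|^2)^{\nu-\frac m2}f(s_x).
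\end{equation}
We recall two standard features of this picture. First, $x$ is a stereographic coordinate on the sphere $G/MA\bar N$, and the Schwartz space $\mathscr S(\bbR^m,V_\sigma)$ embeds continuously in $I(\sigma,\nu)$ as the sections vanishing to infinite order at $\infty$. Second, the sesquilinear pairing
\begin{equation}\label{Eq:pairing}
\int_K(f(g),f'(g))\,dg=\mathrm{const}\cdot\int_{\bbR^m}(f_N(x),f'_N(x))\,dx
\end{equation}
of $I(\sigma,\nu)$ with $I(\sigma,-\bar\nu)$ is $G$-invariant \cite[Ch.~V, \S6]{Kna}.

Let $\hat f(\xi)=\int e^{\ii\langle\xi,x\rangle}f_N(x)\,dx$, taken in the sense of tempered distributions. We have $(d_tf)_N(x)=t^{\nu-m/2}f_N(x/t)$. The elements $n_x$, $d_t$ and $m_0\in M$ send $\hat f(\xi)$ to
\begin{equation}\label{Eq:action}
e^{\ii\langle\xi,x\rangle}\hat f(\xi),\qquad t^{\nu+\frac m2}\hat f(t\xi),\qquad\sigma(m_0)\hat f(m_0^{-1}\xi).
\end{equation}

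\begin{lemma}\label{L:smooth}
For $f\in I(\sigma,\nu)$, the distribution $\hat f$ is smooth on $\bbR^m-\{0\}$.
\end{lemma}

\begin{proof}
The derivatives of order $j$ of the matrix entries of $s_x$ are $O((1+|x|)^{-j})$. Locally on the compact group $K$, $f$ is a smooth function of these entries. Hence \eqref{Eq:KN} and the chain rule give $\partial^\alpha f_N=O((1+|x|)^{2\Re\nu-m-|\alpha|})$. Given $j$, the function $(1+|x|)^j\Delta^lf_N$ is therefore integrable for large $l$, and then $|\xi|^{2l}\hat f$ is of class $C^j$.
\end{proof}

\section{Restriction to $P$ of unitary representations}\label{S:res}

\subsection{An $L^2$-model}

Fix $\pi$, $\sigma$, $\nu$ and $T$ as in Fact~\ref{F:general}. Let $\cD\subset I(\sigma,\nu)$ be the $P$-stable space of Schwartz functions $f$ with $\hat f\in C_c^\infty(\bbR^m-\{0\},V_\sigma)$.

\begin{proposition}\label{P:model}
There is a smooth function $\beta\colon\bbR^m-\{0\}\to\End V_\sigma$ such that $B=\beta(\xi_0)$ is positive semidefinite, commutes with $M'$, and the following hold.
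\begin{enumerate}
\item $\pi|_P\cong I_{P,W}$, where $W=BV_\sigma$.
\item If $f\in\Ker T$, then $\beta\hat f=0$ on $\bbR^m-\{0\}$.
\item Every vector of $\Ker B$ equals $\hat f(\xi_0)$ for some $f\in\cD\cap\Ker T$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the Schwartz space, the form $(Tf,Tf')$ is continuous and translation invariant. By the Schwartz kernel theorem it equals $\int(\beta\hat f,\hat f')\,d\xi$ for a unique $\End V_\sigma$-valued distribution $\beta$. By \eqref{Eq:action}, its invariance under $MA$ means that
\[
\beta(tm_0\xi)=t^{2\Re\nu}\sigma(m_0)\beta(\xi)\sigma(m_0)^{-1}.
\]
An equivariant distribution on a homogeneous space is smooth. So $\beta$ is smooth on $\bbR^m-\{0\}$, and $B$ commutes with $M'$. Since the form is positive semidefinite, so is $B$.

For $f\in\cD$ and $p\in P$, put $f^\sharp(p)=\widehat{p^{-1}f}(\xi_0)$. By \eqref{Eq:action},
\[
f^\sharp(m_0d_t^{-1})=t^{\nu+\frac m2}\sigma(m_0)^{-1}\hat f(tm_0\xi_0),
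\]
and $f\mapsto f^\sharp$ is a $P$-isomorphism from $\cD$ onto the smooth compactly supported sections in $I_{P,\sigma|_{M'}}$. The two displayed formulas give
\[
\|Tf\|^2=\int_{P/M'N}\|B^{1/2}f^\sharp\|^2\,\frac{d\xi}{|\xi|^m}\qquad(f\in\cD).
\]
This proves (3), and also (2) for $f\in\cD$. Moreover, $Tf\mapsto B^{1/2}f^\sharp$ extends to a unitary $P$-isomorphism from the closure of $T\cD$ onto $I_{P,W}$.

It remains to pass from $\cD$ to $I(\sigma,\nu)$. Let $\psi$ be a scalar Schwartz function with $\hat\psi\in C_c^\infty(\bbR^m-\{0\})$. The operator $E_\psi=\int\psi(x)n_x\,dx$ acts on $\cH$, and on $I(\sigma,\nu)$ because the latter has moderate growth. It commutes with $T$. It multiplies $\hat f$ by $\hat\psi$, so it maps $I(\sigma,\nu)$ into $\cD$ by Lemma~\ref{L:smooth}. Applying the known case of (2) to all $E_\psi f$ gives (2) in general.

On $\cH$, the operator $E_\psi$ is the integral of $\hat\psi$ against the spectral measure of $N$, which vanishes on $\{0\}$ by Fact~\ref{F:general}(2). Thus $E_\psi\to1$ strongly as $\hat\psi$ increases to $1$ on $\bbR^m-\{0\}$. Since $E_\psi Tf\in T\cD$ for all $f$, the space $T\cD$ is dense in $\cH$. This proves (1).
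\end{proof}

\subsection{Plane waves as limits of $K$-finite vectors}

Let $\tau=(b_1,\dots,b_r)$ be an irreducible representation of $M'$. For large $k$ in the parity class of $\tau$, define the $K$-type
\[
\tau[k]=(k,b_1,\dots,b_{r-1},(-1)^mb_r),
\]
read as $(k)$ when $m=2$. By the definition of $\succ$, for large $k$ we have
\begin{equation}\label{Eq:succ}
\tau[k]\succ\sigma\iff\sigma\succ\tau .
\end{equation}

\begin{lemma}\label{L:wave}
Suppose that $\sigma\succ\tau$, and fix a large $k$ in the parity class of $\tau$. There are a nonzero vector $v_\tau$ in the $\tau$-component of $V_\sigma$ and functions $F_l\in I(\sigma)$ of $K$-type $\tau[k+l]$, $l\geq1$, with the following property. For every $\nu'\in\bbC$, the extensions $f_l\in I(\sigma,\nu')$ of $F_l$ satisfy
\[
(f_l)_N\Bigl(\frac x{2l}\Bigr)\longrightarrow e^{-\ii x_m}v_\tau\qquad(l\to\infty)
\]
as tempered distributions.
\end{lemma}

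\begin{proof}
Put $\zeta=e_{m+1}+\ii e_m$, $D=\ii\,e_m\wedge e_{m+1}$ and $\mf u=\bbC^{m-1}\wedge\zeta$. The vector $\zeta$ is isotropic, fixed by $M'$ and killed by $\mf u$, and $D\zeta=\zeta$. The stabilizer of $\bbC\zeta$ in $\mf k_\bbC$ is the parabolic subalgebra $\mf m'_\bbC+\bbC D+\mf u$. By highest weight theory, $\tau[k]$ is the unique irreducible $K$-module whose $\mf u$-invariants form the $M'$-module $\tau$ with $D$ acting by $k$. Indeed, for odd $m$ the module so described has extremal weight $(b_1,\dots,b_r,-k)$, and the Weyl group changes signs in pairs. For even $m$ the Weyl group contains all sign changes.

Let $V\subset I(\sigma)$ be the copy of $\tau[k]$. Evaluation at $1$ is an $M$-map $V\to V_\sigma$. It is nonzero because $V$ is stable under translation. Since $\mf k_\bbC=\mf m_\bbC+(\bbC D+\mf u)$, the Poincar\'e--Birkhoff--Witt theorem gives $V=U(\mf m_\bbC)V^{\mf u}$. Hence some $F\in V^{\mf u}$ has $v_\tau:=F(1)\neq0$, and this vector has $M'$-type $\tau$.

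The function $z(g)=\langle ge_{m+1},\zeta\rangle$ on $K/M$ transforms under left translation as $\zeta$ does. So the $K$-finite function
\[
F_l=z^lF\in I(\sigma)
\]
is killed by $\mf u$, has $M'$-type $\tau$, and has $D$-eigenvalue $k+l$. It is therefore of $K$-type $\tau[k+l]$. Now
\[
z(s_x)=\frac{1-|x|^2-2\ii x_m}{1+|x|^2},\qquad\text{so}\qquad z(s_{x/2l})^l\to e^{-\ii x_m}.
\]
By \eqref{Eq:KN}, the asserted limit holds pointwise. As $|z|\leq1$, all the functions are bounded by $C(1+|x|^2)^{|\Re\nu'|}$, and dominated convergence applies.
\end{proof}

\begin{theorem}\label{T:main}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$. Then $\pi|_P$ is a finite multiplicity-free direct sum of representations $I_{P,\tau}$. For each $\tau$ and all large $k$ in its parity class, $I_{P,\tau}$ occurs in $\pi|_P$ if and only if $\tau[k]$ occurs in $\pi|_K$.
\end{theorem}

\begin{proof}
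The first assertion follows from Proposition~\ref{P:model}(1), since $\sigma|_{M'}$ is multiplicity-free. If $\tau$ does not occur in $\sigma$, then neither $I_{P,\tau}$ nor $\tau[k]$ occurs in $\pi$, the latter by \eqref{Eq:succ}.

Let $\sigma\succ\tau$, and take $k$, $v_\tau$ and $F_l$ from Lemma~\ref{L:wave}. The matrix $B$ is scalar on the $\tau$-component, so $I_{P,\tau}$ occurs exactly when $Bv_\tau\neq0$. It suffices to prove the following two claims.

\emph{If $\tau[k+l]$ is absent from $\pi$ for infinitely many $l$, then $Bv_\tau=0$.} For these $l$, the extension $f_l\in I(\sigma,\nu)$ lies in $\Ker T$, and so does $d_{2l}f_l$. By Proposition~\ref{P:model}(2), $\beta$ annihilates the Fourier transform of $(f_l)_N(x/2l)$ on $\bbR^m-\{0\}$. These transforms converge to $(2\pi)^m\delta_{\xi_0}v_\tau$. Hence $Bv_\tau=0$.

\emph{If $\tau[k+l]$ occurs in $\pi$ for infinitely many $l$, then $Bv_\tau\neq0$.} These $K$-types have multiplicity one in $I(\sigma,\nu)$, so they do not occur in $\Ker T$. Thus the extension $f'_l\in I(\sigma,-\bar\nu)$ of $F_l$ is orthogonal to $\Ker T$ under \eqref{Eq:pairing}, and so is $d_{2l}f'_l$. For $f\in\cD\cap\Ker T$ we obtain
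\[
0=\int\bigl(f_N(x),(f'_l)_N(x/2l)\bigr)\,dx\longrightarrow(\hat f(\xi_0),v_\tau).
\]
By Proposition~\ref{P:model}(3), $v_\tau$ is orthogonal to $\Ker B$. Hence $Bv_\tau\neq0$.
\end{proof}

\subsection{The unitary dual and its $K$-types}

To make Theorem~\ref{T:main} explicit, we recall the names of the representations. Let $a=(a_1,\dots,a_n)$ have all entries in $\bbZ$ or all in $\frac12+\bbZ$, with $a_1\geq\dots\geq a_n$. We assume $a_n\geq-\frac12$ if $m$ is odd, and $a_n=0$ if $m$ is even. For $0\leq j\leq n-1$, put
\[
I_j(a)=I\bigl((a_1+1,\dots,a_j+1,a_{j+2},\dots,a_n),\ a_{j+1}+\tfrac m2-j\bigr).
\]

\begin{fact}[\cite{Hir,Col}]\label{F:classification}\leavevmode
\begin{enumerate}
\item If $a_n\geq0$, there are irreducible representations $\pi_0(a),\dots,\pi_{n-1}(a)$ such that $I_j(a)$ has the composition factors $\pi_j(a)$ and $\pi_{j+1}(a)$ for $j\leq n-2$. Here $\pi_0(a)$ is finite-dimensional with highest weight $a$.
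\item Let $m$ be odd. If $a_n\geq0$, the composition factors of $I_{n-1}(a)$ are $\pi_{n-1}(a)$ and two discrete series $\pi^\pm(a)$. If $a_n=-\frac12$, they are two limits of discrete series $\pi^\pm(a)$. The lowest $K$-type of $\pi^\pm(a)$ is $(a_1+1,\dots,a_{n-1}+1,\pm(a_n+1))$.
\item Every non-trivial irreducible unitary representation of $G$ is the completion of an irreducible principal series, of some $\pi_j(a)$ with $1\leq j\leq n-1$ and $a_{j+1}=\dots=a_n=0$, or of some $\pi^\pm(a)$.
\end{enumerate}
\end{fact}

In \cite{LOY} these representations are labeled by the infinitesimal character $a+\rho$. Their $K$-types are classical \cite{Hir}, and we include the short derivation. Put $a_0=\infty$ and $a_{n+1}=0$. For odd $m$, put $\pi_n(a)=\pi^+(a)\oplus\pi^-(a)$.

\begin{lemma}\label{L:Ktypes}
The $K$-types of $\pi_j(a)$ are the $\lambda$ with the parity of $a$ such that
\[
a_{i-1}+1\geq|\lambda_i|\geq a_i+1\quad(i\leq j),\qquad a_i\geq|\lambda_i|\geq a_{i+1}\quad(i>j).
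\]
Those of $\pi^\pm(a)$ are the $K$-types of $\pi_n(a)$ with $\pm\lambda_n>0$.
\end{lemma}

\begin{proof}
For $j=0$ this is the classical branching rule. The $K$-types of $I_j(a)$ are given by the displayed inequalities for $i\neq j+1$, together with $a_j+1\geq|\lambda_{j+1}|\geq a_{j+2}$. Removing those of $\pi_j(a)$ leaves the list for $j+1$. If $a_n=-\frac12$, the list for $j=n$ is that of $I_{n-1}(a)$.

Let $m$ be odd. Conjugation by the reflection in $e_m$ preserves each principal series up to equivalence, because it is inner on $M$ and trivial on $A$. It changes the sign of $\lambda_n$. By multiplicity one in $I_{n-1}(a)$, it exchanges $\pi^+(a)$ and $\pi^-(a)$, and neither of them contains two $K$-types differing only in the sign of $\lambda_n$. Since $\mf g_\bbC/\mf k_\bbC\cong\bbC^{2n}$, any two $K$-types of an irreducible module are joined within it by steps that change one entry by $\pm1$. As $\lambda_n\neq0$, a step could change the sign of $\lambda_n$ only by exchanging $\frac12$ and $-\frac12$, which has just been excluded. So the sign is that of the lowest $K$-type.
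\end{proof}

\subsection{Branching laws}

\begin{theorem}[Liu--Oshima--Yu]\label{T:branching}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$. Then $\pi|_P\cong\bigoplus_\tau I_{P,\tau}$, where $\tau=(b_1,\dots,b_r)$ has the parity of $\pi$ and is subject to the following conditions.
\begin{enumerate}
\item If $\pi$ is the completion of $I(\mu,\nu)$, then
\begin{align*}
&\mu_1\geq b_1\geq\mu_2\geq\dots\geq\mu_{n-1}\geq|b_{n-1}|&&(m=2n-1),\\
&\mu_1\geq b_1\geq\mu_2\geq\dots\geq b_{n-2}\geq|\mu_{n-1}|&&(m=2n-2).
\end{align*}
\item If $\pi$ is the completion of $\pi_j(a)$, with $1\leq j\leq n-1$ and $a_i=0$ for $i>j$, then
\[
a_1+1\geq b_1\geq a_2+1\geq\dots\geq b_{j-1}\geq a_j+1,\qquad b_i=0\quad(i\geq j).
\]
\item If $m=2n-1$ and $\pi$ is the completion of $\pi^\pm(a)$, then
\[
a_1+1\geq b_1\geq a_2+1\geq\dots\geq a_{n-1}+1\geq\mp b_{n-1}\geq a_n+1.
\]
\end{enumerate}
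\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:main}. Use \eqref{Eq:succ} in case (1), and Lemma~\ref{L:Ktypes} with $\lambda=\tau[k]$ in cases (2) and (3).
\end{proof}

\section{Moment map for coadjoint orbits}\label{S:moment}

We identify $\mf g^*$ with $\mf g$ by the form $-\frac12\tr(XX')$, for which the $h_i$ are orthonormal. This form is the negative of the one in \cite{LOY}. Then $\mf p^*=\mf g/\mf n$, and $q$ is the quotient map. Let $\mf p_1^*=q(\mf g-\mf p)$ be the dense open set of forms that are nonzero on $\mf n$.

\subsection{A slice and its characteristic polynomial}

The element $\Xi=\frac12e_m\wedge v_-$ restricts to $\xi_0$ on $\mf n$. For $Y\in\mf m'$, put $\cO'_Y=P\cdot q(Y+\Xi)$.

\begin{lemma}\label{L:slice}
The map $(p,Y)\mapsto p\cdot q(Y+\Xi)$ is a diffeomorphism from $P\times_{M'}\mf m'$ onto $\mf p_1^*$. The strongly regular $P$-orbits are the $\cO'_Y$ with $Y$ regular in $\mf m'$.
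\end{lemma}

\begin{proof}
The set $\mf p_1^*$ fibers equivariantly over $\mf n^*-\{0\}=P/M'N$, with fiber $q(\mf m+\mf a+\Xi)$ over $\xi_0$. On this fiber, $n_x$ acts as the translation by
\[
[v_+\wedge x,\Xi]=e_m\wedge x-x_mH_0 .
\]
This expression maps $\bbR^m$ isomorphically onto a complement of $\mf m'$ in $\mf m+\mf a$, which gives the first claim. In particular, the stabilizer of $q(Y+\Xi)$ is the centralizer of $Y$ in $M'$. It is compact of dimension at least $r$, with equality exactly for regular $Y$. Points outside $\mf p_1^*$ are fixed by $N$, which has dimension $m>r$.
\end{proof}

The fiber of $q\colon\mf g\to\mf p^*$ through $Y+\Xi$ consists of the elements
\[
X(Y,u,c)=Y+\Xi+(u+ce_m)\wedge v_+\qquad(u\in\bbR^{m-1},\ c\in\bbR).
\]
For $y\geq0$, let $u_y$ be the orthogonal projection of $u$ to $\Ker(Y^2+y^2)\subset\bbR^{m-1}$.

\begin{lemma}\label{L:charpoly}
For $X=X(Y,u,c)$, with $Y$ regarded as acting on $\bbR^{m-1}$,
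\begin{equation}\label{Eq:charpoly}
\frac{\det(t-X)}{t\det(t-Y)}=t^2-2c-\sum_{y\geq0}\frac{|u_y|^2}{t^2+y^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=-e_m$ and $e'=\frac12v_-$. Then, for $v\in\bbR^{m-1}$,
\[
Xv_+=e,\qquad Xe=e'+cv_+,\qquad Xe'=ce-u,\qquad Xv=Yv-\langle u,v\rangle v_+ .
\]
Taking the Schur complement of the block $t-Y$ gives
\[
\det(t-X)=\det(t-Y)\bigl(t^3-2ct-\langle u,(t-Y)^{-1}u\rangle\bigr).
\]
Since $Y$ is skew, $\langle u,(t-Y)^{-1}u\rangle=t\langle u,(t^2-Y^2)^{-1}u\rangle$.
\end{proof}

\begin{proposition}\label{P:fiber}
Let $\cO$ be a nonzero coadjoint orbit of $G$.
\begin{enumerate}
\item For each $Y\in\mf m'$, the set $\cO\cap q^{-1}(\cO'_Y)$ is empty or a single $P$-orbit.
\item If $\Omega\subset\mf p_1^*$ is compact, then $\overline\cO\cap q^{-1}(\Omega)$ is compact.
\item The map $q\colon\cO\to\mf p^*$ is not proper.
\end{enumerate}
\end{proposition}

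\begin{proof}
(1) Every $P$-orbit in this set contains some $X=X(Y,u,c)$. The polynomial $\det(t-X)$ is constant on $\overline\cO$, so \eqref{Eq:charpoly} determines $c$ and all $|u_y|$. The centralizer of $Y$ in $\SO(m-1)$ is the product of $\SO(\Ker Y)$ and the unitary groups of the spaces $\Ker(Y^2+y^2)$, $y>0$. Hence $u$ is determined up to this centralizer, except for the sign of $u_0$ when $\dim\Ker Y=1$ and $u_0\neq0$. In that case $m$ is even, and $\det X\neq0$ by \eqref{Eq:charpoly}. Changing the sign of $u_0$ conjugates $X$ by a reflection, and so reverses its nonzero Pfaffian. The Pfaffian is $G$-invariant, so only one sign occurs in $\cO$.

(2) By Lemma~\ref{L:slice}, the elements of this closed set have the form $\Ad(p)X(Y,u,c)$ with $p$ and $Y$ in compact sets. At $t=\infty$, the right side of \eqref{Eq:charpoly} is $t^2-2c-|u|^2t^{-2}+\cdots$. So $c$ and $|u|^2$ are polynomials in the coefficients of the two characteristic polynomials, and are bounded.

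(3) Since $\cO$ spans the simple Lie algebra $\mf g=\bar{\mf n}+\mf m+\mf a+\mf n$, some $X\in\cO$ has a nonzero $\mf n$-component. As $t\to\infty$, $\Ad(d_t)X$ is unbounded, while its image in $\mf g/\mf n$ converges.
\end{proof}

\subsection{The image of a regular orbit}\label{SS:image}

We now take for $\cO$ the orbit of
\[
X_0=\gamma_1h_1+\dots+\gamma_rh_r+Z,\qquad Z\neq0,
\]
in one of the following cases.
\begin{itemize}
\item[(PS)] $X_0=\sum_{i<n}\gamma_ih_i-sH_0$ with $s\in\bbR$. We put $\gamma_n=\ii s$.
\item[(DS$^\pm$)] $m$ is odd, and either $Z=\pm\gamma_nh_n$ with $\gamma_n>0$, or $Z=\pm v_-\wedge e_m$ and $\gamma_n=0$.
\end{itemize}
We assume $\gamma_1>\dots>\gamma_r>0$ and $\gamma_r^2>\gamma_{r+1}^2$; for $r=0$ there is no condition. The element $Z$ lies in the Lie algebra $\mf{so}(2,1)$ or $\mf{so}(3,1)$ of the orthogonal complement of $\bbR^{2r}$, and
\[
\det(t-X_0)=t^{m+2-2n}\prod_{j=1}^n(t^2+\gamma_j^2).
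\]

For odd $m$, define the $G$-equivariant Pfaffian vector $w\colon\mf g\to\bbR^{m+2}$ by
\[
\tfrac1{n!}X^{\wedge n}\wedge v=-\langle w(X),v\rangle\,e_1\wedge\dots\wedge e_{m+2}.
\]
Equivariance gives $Xw(X)=0$. Since $\mf n\wedge v_+=0$, the number $\langle w(X),v_+\rangle$ depends only on $q(X)$. From $\Xi\wedge v_+=-e_m\wedge e_{m+1}\wedge e_{m+2}$ we get
\begin{equation}\label{Eq:pf}
\langle w(X(Y,u,c)),v_+\rangle=y_1\cdots y_r\qquad\text{for }Y=\textstyle\sum_iy_ih_i .
\end{equation}

\begin{lemma}\label{L:orbit}
Let $X\in\mf g-\mf p$ have the same characteristic polynomial as $X_0$.
\begin{enumerate}
\item In case \textup{(PS)} with $m$ odd, $X\in\cO$.
\item In case \textup{(PS)} with $m$ even, $X$ or its conjugate by the reflection in $e_{m-1}$ lies in $\cO$.
\item In case \textup{(DS$^\pm$)}, $X\in\cO$ if and only if $\pm\langle w(X),v_+\rangle<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
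The simple eigenvalues $\pm\ii\gamma_1,\dots,\pm\ii\gamma_r$ give $r$ mutually orthogonal positive definite planes. So $X$ is $G$-conjugate to $\sum_{i\leq r}\gamma_ih_i+Z'$, where $Z'$ acts on the complement of $\bbR^{2r}$ and has the same characteristic polynomial as $Z$.

In (1), the possible $Z'$ form a one-sheeted hyperboloid in $\mf{so}(2,1)$, which is one orbit. In (2), $Z'\in\mf{so}(3,1)\cong\mf{sl}_2(\bbC)$ is not nilpotent, so it is conjugate to $\pm\gamma_{n-1}h_{n-1}-sH_0$. The reflection exchanges the two signs.

In (3), the possible $Z'$ form a two-sheeted hyperboloid or the nilpotent cone. The orbits are the two sheets, or the two half-cones and $0$. The map $Z'\mapsto w(\sum_{i\leq r}\gamma_ih_i+Z')$ is an equivariant linear isomorphism onto $\bbR^{2,1}$. It sends $h_n$ and $v_-\wedge e_m$ to positive multiples of $e_{m+2}$ and $v_-$. Let
\[
\Gamma=\{v:\langle v,v\rangle\leq0,\ v_{m+2}>0\}.
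\]
It follows that $w(X)\in\Gamma\cup\{0\}\cup-\Gamma$, and that $X\in\cO$ exactly when $\pm w(X)\in\Gamma$. For $v\in\Gamma$ we have $\langle v,v_+\rangle<0$ unless $v\in\bbR v_+$. Finally, $w(X)$ is not a nonzero multiple of $v_+$, because $Xw(X)=0$ and $X\notin\mf p$.
\end{proof}

\begin{proposition}\label{P:image}
Let $Y=\sum_{i\leq r}y_ih_i$ with $y_1>\dots>y_{r-1}>|y_r|$, and with $y_r>0$ if $m$ is even. Assume $y_i^2\neq\gamma_j^2$ for all $i\leq r$ and $j\leq n$. Then $\cO'_Y\subset q(\cO)$ if and only if
\begin{equation}\label{Eq:interlace}
\gamma_1^2>y_1^2>\gamma_2^2>\dots>y_r^2>\gamma_{r+1}^2
\end{equation}
and, in case \textup{(DS$^\pm$)}, $\mp y_r>0$.
\end{proposition}

\begin{proof}
If $m$ is even, put $y_{n-1}=0$. By \eqref{Eq:charpoly}, $X(Y,u,c)$ has the characteristic polynomial of $X_0$ exactly when
\[
\frac{\prod_{j\leq n}(t^2+\gamma_j^2)}{\prod_{i<n}(t^2+y_i^2)}
=t^2-2c-\sum_{i<n}\frac{|u_{|y_i|}|^2}{t^2+y_i^2}.
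\]
By partial fractions in $t^2$, this can be solved for $u$ and $c$ if and only if the numbers
\[
R_i=-\frac{\prod_{j\leq n}(\gamma_j^2-y_i^2)}{\prod_{k<n,\,k\neq i}(y_k^2-y_i^2)}\qquad(i<n)
\]
are non-negative. For even $m$, $R_{n-1}\geq0$ holds automatically because $\gamma_n^2\leq0$. For $i\leq r$, the sign of $R_i$ is $(-1)^{\kappa_i-i}$, where $\kappa_i$ is the number of $j$ with $\gamma_j^2>y_i^2$. We have $0\leq\kappa_1\leq\dots\leq\kappa_r\leq r+1$. So all these signs are positive exactly when $\kappa_i=i$ for every $i$, which is \eqref{Eq:interlace}.

Now apply Lemma~\ref{L:orbit} and \eqref{Eq:pf}. For even $m$, note that the reflection in $e_{m-1}$ sends $X(Y,u,c)$ to some $X(Y,u',c)$.
\end{proof}

\section{Duflo's conjecture for tempered representations}\label{S:Duflo}

We attach orbits to representations by Duflo's rule, as in \cite[\S6.1]{LOY}. An irreducible tempered representation of $G$ is a unitary principal series or some $\pi^\pm(a)$. The correspondence is as follows.
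\begin{itemize}
\item The orbit of $I(\mu,\ii s)$ is given by (PS) with $\gamma_i=\mu_i+\frac m2-i$ for $i<n$. It is regular exactly when $Z\neq0$.
\item The orbit of $\pi^\pm(a)$ is given by (DS$^\pm$) with $\gamma_i=a_i+1+\frac m2-i$ for $i\leq n$. It is always regular.
\item The orbit of $I_{P,\tau}$ is $\cO'_\tau=\cO'_Y$, where $Y=\sum_iy_ih_i$ and $y_i=b_i+\frac{m-1}2-i$. It is strongly regular by Lemma~\ref{L:slice}.
\end{itemize}

\begin{theorem}[Liu--Oshima--Yu]\label{T:Duflo}
Let $\pi$ be an irreducible tempered representation of $\Spin(m+1,1)$ whose orbit $\cO$ is regular, and let $q\colon\cO\to\mf p^*$ be the moment map.
\begin{enumerate}
\item $\pi|_P$ is a finite multiplicity-free sum of representations $I_{P,\tau}$.
\item Suppose that the center of $G$ acts by the same character on $\pi$ and on $I_{P,\tau}$. Then $I_{P,\tau}$ occurs in $\pi|_P$ if and only if $\cO'_\tau\subset q(\cO)$.
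\item $q$ is weakly proper and is not proper.
\item For every $P$-orbit $\cO'\subset q(\cO)\cap\mf p_1^*$, and in particular for every $\cO'_\tau\subset q(\cO)$, the space $q^{-1}(\cO')/P$ is one point.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Theorem~\ref{T:main}, and (4) in Proposition~\ref{P:fiber}.

(2) The hypothesis says that $\tau$ has the parity of $\pi$. Hence $\gamma_j\pm y_i\in\frac12+\bbZ$, except possibly for $j=n$ in case (PS). There $\gamma_n^2<y_i^2$, since $s\neq0$ for odd $m$ and $y_i>0$ for even $m$. So Proposition~\ref{P:image} applies. Write $\mu_i=a_i+1$ in case (DS$^\pm$). For $i\leq r$ we have
\[
\gamma_i^2>y_i^2\iff\mu_i\geq|b_i|,\qquad
y_i^2>\gamma_{i+1}^2\iff|b_i|\geq|\mu_{i+1}|,
\]
except that $y_{n-1}^2>\gamma_n^2$ imposes no condition in case (PS) with $m$ odd. For odd $m$ we also have $y_r=b_r$. The conditions of Proposition~\ref{P:image} are therefore those of Theorem~\ref{T:branching}(1) and (3).

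(3) By Proposition~\ref{P:fiber}(3), $q$ is not proper. Let $\Omega\subset q(\cO)$ be a compact set of strongly regular points. It lies in $\mf p_1^*$, so its preimage in $\overline\cO$ is compact by Proposition~\ref{P:fiber}(2). It remains to see that this preimage lies in $\cO$. In case (PS), the orbit is semisimple and hence closed. In case (DS$^\pm$), Lemma~\ref{L:orbit}(3) shows that whether $X\in\overline\cO-\mf p$ belongs to $\cO$ depends only on $q(X)$. Since $\Omega\subset q(\cO)$, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CWYZ} K.~Y. Chan, K.~Wu, J.~Yu and H.~Zhang, \emph{Stability of the smooth Casselman--Jacquet functor}, arXiv:2606.06243.

\bibitem{Col} D.~H. Collingwood, \emph{Representations of rank one Lie groups}, Research Notes in Mathematics 137, Pitman, 1985.

\bibitem{DR} A.~H. Dooley and J.~W. Rice, \emph{Contractions of rotation groups and their representations}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 509--517.

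\bibitem{FP} K.~Fan and G.~Pall, \emph{Imbedding conditions for Hermitian and normal matrices}, Canad. J. Math. \textbf{9} (1957), 298--304.

\bibitem{GW} R.~Goodman and N.~R. Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{Hir} T.~Hirai, \emph{On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. \textbf{38} (1962), 258--262.

\bibitem{HM} R.~Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem{IW} E.~\.In\"on\"u and E.~P. Wigner, \emph{On the contraction of groups and their representations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 510--524.

\bibitem{Kna} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{LOY} G.~Liu, Y.~Oshima and J.~Yu, \emph{Restriction of irreducible unitary representations of $\Spin(N,1)$ to parabolic subgroups}, arXiv:2010.01026.

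\bibitem{Mat} H.~Matumoto, \emph{Whittaker vectors and the Goodman--Wallach operators}, Acta Math. \textbf{161} (1988), 183--241.

\bibitem{Tan} K.~Taniguchi, \emph{Socle filtrations of the standard Whittaker $(\mf g,K)$-modules of $\Spin(r,1)$}, arXiv:1303.4171.

\bibitem{Wal} N.~R. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem{WZ} K.~Wu and H.~Zhang, \emph{Archimedean Bernstein--Zelevinsky theory and homological branching laws}, arXiv:2509.08719.

\end{thebibliography}

\end{document}
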